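\documentclass[a4paper, 11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{LetterTheorem}{Theorem}
\renewcommand{\theLetterTheorem}{\Alph{LetterTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
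\newcommand{\Du}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bt}{\bullet}

\title[On stable equivalences of Morita type]
{On stable equivalences of Morita type: a short proof of Nitsche's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nitsche has shown that a bimodule inducing an equivalence between Kato's categories $\LL_A$ and $\LL_B$
yields a stable equivalence of Morita type, provided that the finite dimensional algebras $A$ and $B$ have
separable semisimple quotients. We give a short, self-contained proof in which one long exact sequence of
$\Ext$ groups takes the place of the theorems quoted in the original argument.
As an application, we show that for such algebras every stable equivalence induced by an exact functor is of
Morita type. We also give a short proof of Nitsche's theorem on perfect exact sequences, without his
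finiteness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

An equivalence between the stable module categories of two finite dimensional algebras $A$ and $B$ is most useful
when it is given by a pair of bimodules that are inverse to each other up to projective bimodules.
These are the stable equivalences of Morita type of Brou\'e \cite{Broue}. In practice, one often knows only one
of the two bimodules and would like to conclude that its dual serves as the other.
Throughout, our algebras have no semisimple direct summands.

For self-injective algebras, this conclusion was reached by Rickard in \cite[Theorem 3.2]{Rickard}.
Dugas and Mart\'inez-Villa obtained it in \cite[Theorem 2.9]{DMV} for all algebras with separable semisimple
quotients, under the additional assumption that the dual bimodule is projective on both sides.

Kato \cite{Kato} has identified $\stmod A$ with a subcategory $\LL_A$ of the homotopy category of projective
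modules. The main theorem of Nitsche's article \cite{Nitsche} says that no projectivity assumption is needed
once the equivalence is given on this level. Our first aim is a simpler proof of this result,
\cite[Theorem 5.4]{Nitsche}.

\begin{LetterTheorem}[Theorem \ref{Thm:Main}] \label{Int:Main}
Let the finite dimensional $k$-algebras $A$ and $B$ have separable semisimple quotients.
Let ${}_AM_B$ be a bimodule such that $-\otimes_A M$, applied in each degree, is an equivalence $\LL_A \to \LL_B$.

Then $M$ and $N := \Hom_B(M,B)$ induce a stable equivalence of Morita type.
\end{LetterTheorem}

The proof in \cite{Nitsche} is a reduction, by way of a result of Auslander and Kleiner \cite{AK}, to the theorem
of Dugas and Mart\'inez-Villa. The latter relies in turn on a criterion of Auslander and Reiten
\cite[Corollary 3.1]{ARtranspose} for a bimodule to be projective. We use none of these three results.
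We keep the $\Tor$ computation of \cite{Nitsche} and, like \cite{Rickard} and \cite{DMV}, we work with the unit and
the counit of an adjunction. The difficulty is then to show that, up to projective summands, these two bimodule
morphisms have projective kernel and split.

Our simplification is to test them against bimodules of the form $\Hom_k(X,Y)$, which have both the simple and the
projective bimodules among their direct summands. In one and the same long exact sequence, the simple bimodules
give the projectivity and the projective bimodules give the splitting. The argument, Lemma \ref{Lem:Key}, does not
distinguish between unit and counit. The whole proof, Kato's equivalence included, needs only basic homological
algebra and the Krull--Schmidt theorem.

One further lemma gives the following stronger form of the criteria in \cite[Theorem 5.10]{Nitsche}.

\begin{LetterTheorem}[Theorem \ref{Thm:Exact}] \label{Int:Exact}
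Let $A$ and $B$ have separable semisimple quotients. Let ${}_AM_B$ be projective on both sides and let
$-\otimes_A M$ induce an equivalence $\stmod A \to \stmod B$.
Each of the following conditions implies that $M$ and $\Hom_B(M,B)$ induce a stable equivalence of Morita type.
\begin{itemize}
\item[$(i)$] We have $\HH_0((F^\bt \otimes_A M)^\ast) = 0$ for every $F^\bt \in \LL_A$.
\item[$(ii)$] The functors $\nu_B(- \otimes_A M)$ and $\nu_A(-) \otimes_A M$ are isomorphic on $\proj A$.
\item[$(iii)$] The bimodules $M \otimes_B \Du B$ and $\Du A \otimes_A M$ are isomorphic.
\item[$(iv)$] If $S$ is a simple $A$-module with non-projective injective hull, then $S \otimes_A M$ is
              indecomposable.
\item[$(v)$] No non-zero projective bimodule is a direct summand of $M$.
\end{itemize}
\end{LetterTheorem}

In \cite{Nitsche}, condition $(iv)$ is accompanied by assumptions on the dominant dimension and on either the
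representation type and nodes or the inverse equivalence. Condition $(v)$ answers the question at the end of that
article. It also shows that Rickard's theorem holds without self-injectivity; cf.\ Corollary \ref{Cor:Rickard}.

Finally, we turn to perfect exact sequences, that is, short exact sequences which stay exact under $\Hom_A(-,A)$.
The next result is proved in \cite[Theorem 3.17]{Nitsche} for morphisms of finite depth, by an iterated reduction to
almost split sequences. The general case is left open there.

\begin{LetterTheorem}[Theorem \ref{Thm:Perfect}] \label{Int:Perfect}
Let $\alpha : \stmod A \to \stmod B$ be an equivalence. Let $\eta : 0 \to X \to Y \to Z \to 0$ be a perfect exact
sequence without split summands such that no direct summand of $X$ is a node.

Then there is a perfect exact sequence $0 \to \alpha(X) \to \alpha(Y) \oplus P' \to \alpha(Z) \to 0$ with
$P' \in \proj B$ which is isomorphic to $\alpha(\eta)$ as a sequence in $\stmod B$.
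\end{LetterTheorem}

We replace the iteration by the functorial method which Auslander and Reiten \cite{ARVI} and Mart\'inez-Villa
\cite[Theorem 1.7]{MV} have used to transport ordinary short exact sequences.
The application to Gorenstein-projective modules in \cite[Section 4]{Nitsche} is not revisited here.

The sections are arranged as follows. Section \ref{Sec:Prelim} fixes notation and recalls Kato's equivalence.
The proof of Theorem \ref{Int:Main} is completed in Section \ref{Sec:Morita} and uses nothing that comes later.
Theorems \ref{Int:Exact} and \ref{Int:Perfect} are proved in Sections \ref{Sec:Exact} and \ref{Sec:Perfect}.

\section{Preliminaries}
\label{Sec:Prelim}

As in \cite{Nitsche}, $A$ and $B$ denote finite dimensional algebras over a field $k$ without semisimple direct
summands. All modules and bimodules are finite dimensional, and $k$ acts centrally on bimodules.
We write $\rmod A$ for the category of right $A$-modules, $\proj A$ for its subcategory of projective modules and
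$\stmod A$ for the quotient of $\rmod A$ by the morphisms that factor through a projective module.
We put $\Du := \Hom_k(-,k)$, $(-)^\ast := \Hom_A(-,A)$ and $\nu_A := \Du(-)^\ast$, and we regard $A$-$A$-bimodules as
modules over $A^e := A^{\mathrm{op}} \otimes_k A$. The composite $gf$ means first $f$, then $g$.

\begin{Definition}[Brou\'e]
Two bimodules ${}_AM_B$ and ${}_BN_A$ induce a \textit{stable equivalence of Morita type} if both are projective on
either side and there are bimodule isomorphisms
\[
M \otimes_B N \simeq A \oplus P \quad\text{and}\quad N \otimes_A M \simeq B \oplus Q
\]
for some projective bimodules $P$ and $Q$.
\end{Definition}

For a complex $F^\bt$ in $\proj A$ with differentials $d^n : F^n \to F^{n+1}$, let $\HH_n(F^{\bt,\ast})$ be the
homology of the dual complex at the term $(F^n)^\ast$.

\begin{Definition}[Kato]
The category $\LL_A$ is the full subcategory of the homotopy category of $\proj A$ given by the complexes $F^\bt$
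with $\HH^n(F^\bt) = 0$ for $n < 0$ and $\HH_n(F^{\bt,\ast}) = 0$ for $n \geqslant 0$.
\end{Definition}

The following is \cite[Theorem 2.6]{Kato}. Since that article deals with commutative rings, we include the proof.

\begin{Theorem}[Kato] \label{Thm:Kato}
Every morphism in $\proj A$ occurs as the differential $d^{-1}$ of a complex in $\LL_A$.
The assignment $\CC(F^\bt) := \Cok d^{-1}$ is an equivalence $\CC : \LL_A \to \stmod A$.
\end{Theorem}
\begin{proof}
Given $d : F^{-1} \to F^0$, continue it to the left by a projective resolution of $\Ker d$ and to the right by the
dual of a projective resolution of $\Ker d^\ast$. This proves the first claim.
If $\varphi : F^\bt \to G^\bt$ is null-homotopic, then $\CC(\varphi)$ factors through $F^1$. So $\CC$ is a functor,
and it is dense by the first claim. For $P \in \proj A$, the conditions defining $\LL_A$ say the following.
\begin{itemize}
\item[(a)] If $n < 0$, every $a : P \to F^n$ with $d^n a = 0$ factors through $d^{n-1}$.
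\item[(b)] If $n \geqslant 0$, every $b : F^n \to P$ with $b\,d^{n-1} = 0$ factors through $d^n$.
\end{itemize}
A morphism $\CC(F^\bt) \to \CC(G^\bt)$ lifts to degrees $0$ and $-1$. The lift extends inductively to lower degrees
by (a) and to higher degrees by (b). Thus $\CC$ is full.

If $\CC(\varphi)$ factors through a projective module, it lifts to a morphism $\CC(F^\bt) \to G^0$. By (b), the
composite $F^0 \to \CC(F^\bt) \to G^0$ equals $h^1 d^0$ for some $h^1$. Then $\varphi^0 - h^1 d^0$ maps into the
image of $d^{-1}$, so that $\varphi^0 = h^1 d^0 + d^{-1} h^0$ for some $h^0$. By (a) and (b) again, $h^0$ and $h^1$
extend inductively to a null-homotopy of $\varphi$. Thus $\CC$ is faithful.
\end{proof}

\section{Stable equivalences of Morita type}
\label{Sec:Morita}

In this section and the next, $\bar A := A/\rad A$ and $\bar B := B/\rad B$ are assumed to be separable.
In particular, $\bar A \otimes_k \bar A$ is the largest semisimple quotient of the free bimodule $A \otimes_k A$.
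Note that $X \otimes_A T$ is projective for $X \in \rmod A$ and every projective bimodule $T$, since
$X \otimes_A (A \otimes_k A) \simeq X \otimes_k A$.

The following lemma carries the proof.

\begin{Lemma} \label{Lem:Key}
Let $u : U \to V$ be a morphism of $A$-$A$-bimodules which are projective as left modules.
Suppose that $X \otimes_A u$ is an isomorphism in $\stmod A$ for every $X \in \rmod A$.

Then $U \oplus T \simeq V \oplus K$ for some projective bimodules $T$ and $K$.
\end{Lemma}
\begin{proof}
Let $X, Y \in \rmod A$ and consider the bimodule $\Hom_k(X,Y) \simeq \Du X \otimes_k Y$.
If a bimodule $W$ is projective as a left module, a projective bimodule resolution of $W$ splits as a sequence of left
modules. So $X \otimes_A -$ turns it into a projective resolution of $X \otimes_A W$.
Hom-tensor adjunction now gives the classical isomorphism (cf.\ \cite[Chapter IX]{CE})
\[
\Ext^i_{A^e}(W, \Du X \otimes_k Y) \simeq \Ext^i_A(X \otimes_A W, Y),
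\]
which is natural in $W$. Adding to $u$ a surjection from a projective bimodule $T$, we get an exact sequence
\begin{equation} \label{Eq:Seq}
0 \to K \to U \oplus T \xrightarrow{v} V \to 0
\end{equation}
such that $X \otimes_A v$ is still a stable isomorphism. For $i \geqslant 1$, the functor $\Ext^i_A(-,Y)$ is defined
on $\stmod A$. Hence
\[
v^\ast : \Ext^i_{A^e}(V,H) \to \Ext^i_{A^e}(U \oplus T,H)
\]
is bijective for all $i \geqslant 1$ and all direct summands $H$ of bimodules of the form $\Du X \otimes_k Y$.

Every simple bimodule $H$ is a direct summand of $\bar A \otimes_k \bar A$. For such $H$, the long exact sequence of
\eqref{Eq:Seq} therefore gives $\Ext^1_{A^e}(K,H) = 0$. Thus $K$ is projective.

Now $K$ is a direct summand of some $A \otimes_k A^n$, so we may take $H = K$. The class of \eqref{Eq:Seq} in
$\Ext^1_{A^e}(V,K)$ is annihilated by $v^\ast$. Thus it is zero and \eqref{Eq:Seq} splits.
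\end{proof}

Applied to a unit and a counit, the lemma reproves the version of \cite[Theorem 2.9]{DMV} that we need.

\begin{Proposition} \label{Prop:Adjoint}
Let ${}_AM_B$ be projective on both sides and let $-\otimes_A M$ induce an equivalence $\stmod A \to \stmod B$.
If $N := \Hom_B(M,B)$ is projective over $A$, then $M$ and $N$ induce a stable equivalence of Morita type.
\end{Proposition}
\begin{proof}
As $M_B$ is projective, so is ${}_BN$, and $-\otimes_B N \simeq \Hom_B(M,-)$ is right adjoint to $-\otimes_A M$.
Unit and counit are given by tensoring with the bimodule morphisms
\[
A \to \End_B(M) \simeq M \otimes_B N \quad\text{and}\quad N \otimes_A M \to B,
\]
namely left multiplication and evaluation. Since ${}_AM$ and ${}_BN$ are projective, all bimodules in this display
are projective as left modules.

Both functors preserve projective modules, so unit and counit also define an adjunction between the stable
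categories. There, $-\otimes_A M$ is an equivalence, so unit and counit are isomorphisms.
By Lemma \ref{Lem:Key} and the Krull--Schmidt theorem, the bimodules $M \otimes_B N$ and $A$ have the same
non-projective indecomposable summands, counted with multiplicity. The same holds for $N \otimes_A M$ and $B$.

It remains to note that the bimodule $A$, and likewise $B$, has no non-zero projective summand. Such a summand would
be $eA$ for a central idempotent $e$. Every $eA$-module $X \simeq X \otimes_A eA$ would be projective, so $eA$ would be
semisimple.
\end{proof}

We can now prove the main result.

\begin{Theorem}[Nitsche] \label{Thm:Main}
Let $A$ and $B$ have separable semisimple quotients.
Let ${}_AM_B$ be a bimodule such that $-\otimes_A M$, applied in each degree, is an equivalence $\LL_A \to \LL_B$.

Then $M$ and $N := \Hom_B(M,B)$ induce a stable equivalence of Morita type.
\end{Theorem}
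\begin{proof}
The module $A$ is a term of a complex in $\LL_A$. So $M_B$ is a term of a complex in $\LL_B$ and hence projective.
By right exactness, $\CC(F^\bt \otimes_A M) \simeq \CC(F^\bt) \otimes_A M$ naturally in $F^\bt$.
By Theorem \ref{Thm:Kato}, the functor $-\otimes_A M : \stmod A \to \stmod B$ is therefore an equivalence.

For $P \in \proj A$, we have natural isomorphisms
$(P \otimes_A M)^\ast \simeq \Hom_A(P,N) \simeq N \otimes_A P^\ast$.
Let $F^\bt \in \LL_A$ and write $d := d^{-1}$. Then $\cdots \to F^{-1} \to F^0$ is a projective resolution of
$\Cok d$, and $\cdots \to (F^0)^\ast \to (F^{-1})^\ast$ is a projective resolution of $\Cok d^\ast$. Consequently,
\begin{equation} \label{Eq:Tor}
\Tor_1^A(\Cok d, M) \simeq \HH^{-1}(F^\bt \otimes_A M), \qquad
\Tor_1^A(N, \Cok d^\ast) \simeq \HH_0\big((F^\bt \otimes_A M)^\ast\big).
\end{equation}
Both groups vanish, as $F^\bt \otimes_A M \in \LL_B$. Since $d$ can be any morphism in $\proj A$, every right module
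occurs as $\Cok d$ and every left module as $\Cok d^\ast$. So ${}_AM$ and $N_A$ are projective, and
Proposition \ref{Prop:Adjoint} applies.
\end{proof}

\section{Stable equivalences induced by exact functors}
\label{Sec:Exact}

We begin with a standard observation. Recall that $f$ is a \textit{weak kernel} of $g$ if the morphisms $h$ with
$gh = 0$ are precisely those that factor through $f$.

\begin{Lemma} \label{Lem:Lift}
Let $0 \to X \xrightarrow{f} Y \xrightarrow{g} Z \to 0$ be exact in $\rmod A$.
\begin{itemize}
\item[(1)] If a morphism $W \to Z$ factors through $g$ in $\stmod A$, then it does so in $\rmod A$.
\item[(2)] In $\stmod A$, the morphism $f$ is a weak kernel of $g$.
\end{itemize}
\end{Lemma}
\begin{proof}
A morphism $W \to Z$ that factors through a projective module is of the form $gh'$, where $h'$ factors through the
same projective module. This gives (1). If $gh$ is such a morphism, then $h - h'$ factors through $f$.
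This gives (2).
\end{proof}

For the rest of this section, let ${}_AM_B$ be projective on both sides such that the exact functor
$\Phi := -\otimes_A M$ induces an equivalence $\stmod A \to \stmod B$. Let $N := \Hom_B(M,B)$, so that
$\Hom_A(X,N) \simeq \Hom_B(\Phi X, B)$ naturally in $X$. In view of Proposition \ref{Prop:Adjoint}, we have to
understand the non-projective summands of $N_A$. We use almost split sequences and the projections
$I \to I/\soc I$. Their behavior under stable equivalences has been exploited before in \cite{Liu}, \cite{MV} and
\cite[Lemma 5.9]{Nitsche}.

\begin{Lemma} \label{Lem:Summands}
Let $I$ be an indecomposable non-projective direct summand of $N_A$.
\begin{itemize}
\item[(1)] The module $I$ is injective.
\item[(2)] Let $i : S \to I$ be the inclusion of the socle. There exist a non-zero $P \in \proj B$ and a morphism
           $\theta : \Phi I \to P$ such that $\theta\, \Phi(i)$ is surjective.
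\end{itemize}
\end{Lemma}
\begin{proof}
Let $\varphi : \Phi I \to B$ correspond to a split monomorphism $\iota : I \to N$.

\textit{Ad (1).} Otherwise, there is an almost split sequence
$\varepsilon : 0 \to I \xrightarrow{s} E \xrightarrow{t} Z \to 0$.
Since $\iota$ does not factor through $s$, the morphism $\varphi$ does not factor through $\Phi(s)$. So the pushout
\[
\xi := \varphi_\ast(\Phi\varepsilon) : \quad 0 \to B \to Y \xrightarrow{g} \Phi Z \to 0
\]
does not split. By Lemma \ref{Lem:Lift}.(1), $g$ is not a split epimorphism in $\stmod B$.
Under the stable equivalence, $g$ thus corresponds to a morphism to $Z$ that factors through $t$.
Hence $g$ factors through $\Phi(t)$ in $\stmod B$, and then also in $\rmod B$.
This yields $\psi : B \to \Phi I$ with $\Phi\varepsilon = \psi_\ast \xi = (\psi\varphi)_\ast(\Phi\varepsilon)$.
Therefore $1 - \psi\varphi$ factors through $\Phi(s)$.

It follows that $\Phi(s)$, and hence $s$, is a split monomorphism in the stable category. Endomorphisms of $I$ that
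factor through a projective module lie in the radical of $\End_A(I)$. So $s$ is a split monomorphism in $\rmod A$,
a contradiction.

\textit{Ad (2).} Let $\pi : I \to I/S$ be the projection. The module $I$ does not embed into a projective module.
So every morphism from $I$ to a submodule of a projective module factors through $\pi$.
This has two consequences.
\begin{itemize}
\item[(a)] \textit{$\Phi(\pi)$ is an epimorphism in $\stmod B$.} It suffices to see this for $\pi$ in $\stmod A$.
           If $h\pi = ba$ is a factorization through a projective module, then $a = a'\pi$ and so $h = ba'$.
\item[(b)] \textit{For a submodule $U \subseteq B$, every morphism $\Phi I \to U$ factors through $\Phi(\pi)$ in
           $\stmod B$.} Indeed, $B/U$ is stably isomorphic to some $\Phi V$. Let $\Omega V$ be the kernel of a
           projective cover of $V$. By Schanuel's lemma, $U$ is stably isomorphic to $\Phi(\Omega V)$. Finally, every
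           morphism $I \to \Omega V$ factors through $\pi$.
\end{itemize}
Let $U \subseteq B$ be the image of $\varphi\,\Phi(i)$. It is non-zero since $\iota i \neq 0$.
Let $q : B \to B/U$ be the projection. Then $q\varphi = h\,\Phi(\pi)$ for some $h$.
By (a), $h$ factors through a projective module, so that $h = qh'$ for some $h'$.
Now $\rho := \varphi - h'\,\Phi(\pi)$ maps into $U$. Let $p : P \to U$ be a projective cover.
By (b), we can write $\rho = h''\,\Phi(\pi) + p\,\theta$ with $\theta : \Phi I \to P$.
Then $p\,\theta\,\Phi(i) = \varphi\,\Phi(i)$ maps onto $U$. As $p$ is a projective cover, $\theta\,\Phi(i)$ is
surjective.
\end{proof}

\begin{Theorem} \label{Thm:Exact}
If one of the conditions $(i)$--$(v)$ of Theorem \ref{Int:Exact} holds, then $M$ and $N$ induce a stable equivalence
of Morita type.
\end{Theorem}
\begin{proof}
By Proposition \ref{Prop:Adjoint}, it suffices to show that $N_A$ is projective.
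Under $(i)$, this follows from the second isomorphism in \eqref{Eq:Tor}.

We have $\nu_B(M) = \Du N \simeq M \otimes_B \Du B$ as bimodules. So both $(ii)$, evaluated at $A$, and $(iii)$ give
$\Du N \simeq \Du A \otimes_A M$ as left $A$-modules. This module is injective because ${}_AM$ is projective.
Hence $N_A$ is projective.

Now assume that $N_A$ is not projective, and choose $I$, $S$, $P$ and $\theta$ as in Lemma \ref{Lem:Summands}.
We show that $(iv)$ and $(v)$ fail.

If $\Phi S$ were indecomposable, the surjection $\theta\,\Phi(i) : \Phi S \to P$ would be an isomorphism.
Then $S$ would be projective and $\Phi I \to \Phi(I/S)$ would split. By Lemma \ref{Lem:Lift}.(1), so would
$I \to I/S$. This gives $I = S$, although $I$ is not projective. Thus $(iv)$ fails.

By adjunction, $\theta$ corresponds to a bimodule morphism $M \to \Hom_k(I,P) \simeq \Du I \otimes_k P$, whose
target is a projective bimodule. Since $\theta\,\Phi(i)$ is surjective, the composite
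\[
M \to \Du I \otimes_k P \to \Du S \otimes_k (P/\rad P)
\]
is non-zero. The last term is semisimple by separability. So the image of $M$ does not lie in the radical of
$\Du I \otimes_k P$, and $M$ maps onto an indecomposable projective bimodule. Thus $(v)$ fails.
\end{proof}

\begin{Corollary} \label{Cor:Rickard}
Let $A$ and $B$ have separable semisimple quotients. Every equivalence $\stmod A \to \stmod B$ induced by an exact
$k$-linear functor $\rmod A \to \rmod B$ is isomorphic to a stable equivalence of Morita type.
\end{Corollary}
\begin{proof}
The exact functor is isomorphic to $-\otimes_A M$ with ${}_AM$ projective. Since it induces a functor on the stable
categories, $M_B$ is projective. Removing the projective bimodule summands of $M$ does not change the stable functor,
and afterwards condition $(v)$ holds.
\end{proof}

\section{Perfect exact sequences and stable equivalences}
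\label{Sec:Perfect}

No separability is needed in this section. Let $\alpha : \stmod A \to \stmod B$ be an equivalence. As usual, the
modules $\alpha(X)$ are chosen without projective direct summands. We write $\tau$ for the Auslander--Reiten
translation. Consider a short exact sequence
\[
\eta : \quad 0 \to X \xrightarrow{f} Y \xrightarrow{g} Z \to 0 .
\]
It has no split summands if and only if $f$ and $g$ lie in the radical of $\rmod A$. In this case, $X$ has no
injective and $Z$ has no projective direct summand.

\begin{Definition}
The sequence $\eta$ is \textit{perfect exact} if every morphism from $X$ to a projective module factors through $f$.
A \textit{node} is a non-projective simple module that is the first term of an almost split sequence with projective
middle term.
\end{Definition}

The \textit{defect} of $\eta$ is the functor $\delta_\eta := \Cok \Hom_A(-,g)$. By Lemma \ref{Lem:Lift}.(1), it can
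be computed in $\stmod A$. The defect of the almost split sequence ending in $C$ is a simple functor $\Sigma_C$, which
vanishes on all indecomposable modules not isomorphic to $C$. We will use the following consequence of Auslander's
defect formula \cite[Section IV.4]{ARS}. For $C$ indecomposable and not projective,
\begin{equation} \label{Eq:Defect}
\delta_\eta(C) = 0 \quad\Longleftrightarrow\quad \text{every morphism } X \to \tau C \text{ factors through } f.
\end{equation}
The next two lemmas go back to Auslander and Reiten; cf.\ \cite{ARVI} and \cite[Section X.1]{ARS}.

\begin{Lemma} \label{Lem:Socle}
Let $\eta$ have no split summands and let $X = \bigoplus_j X_j$ with $X_j$ indecomposable.
Then $\soc \delta_\eta \simeq \bigoplus_j \Sigma_{\tau^{-1}X_j}$.
\end{Lemma}
\begin{proof}
Let $\varepsilon_j$ be the almost split sequence starting in $X_j$. It is a pullback of every non-split sequence
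starting in $X_j$. So the subfunctor $\Sigma_{\tau^{-1}X_j}$ generated by $\varepsilon_j$ is the socle of
$\Ext^1_A(-,X_j)$. The defect $\delta_\eta$ is the kernel of $\Ext^1_A(-,f)$. It contains every $\varepsilon_j$,
since the restriction of $f$ to $X_j$ is not a split monomorphism. Hence $\soc \delta_\eta = \soc \Ext^1_A(-,X)$.
\end{proof}

\begin{Lemma} \label{Lem:Tau}
Let $0 \to V \xrightarrow{s} E \xrightarrow{t} C \to 0$ be an almost split sequence in $\rmod A$.
If $V$ is neither projective nor a node, then $\tau\,\alpha(C) \simeq \alpha(V)$.
\end{Lemma}
\begin{proof}
Assume that $s$ factors through a projective module. Since $s$ is irreducible, $E$ is then projective.
Moreover, every projection $q$ of $V$ onto a proper quotient factors through $s$. So $q = qa$ for some
$a \in \End_A(V)$ that factors through $E$. As $a$ is nilpotent, $q = 0$. Thus $V$ is simple and hence a node.
This contradiction shows that $s \neq 0$ in $\stmod A$.

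By Lemma \ref{Lem:Lift}, $t$ is right almost split in $\stmod A$. It is also right minimal there, since its weak
kernel $s$ lies in the radical. These two properties determine a morphism to $C$ up to isomorphism.
Hence $\alpha(t)$ is stably isomorphic to the last morphism of the almost split sequence ending in $\alpha(C)$.
Comparing weak kernels, we get $\alpha(s) = \alpha(s)\,b$ for an endomorphism $b$ of $\alpha(V)$ that factors through
$\tau\,\alpha(C)$. Since $\alpha(s) \neq 0$, the morphism $b$ is not nilpotent and therefore invertible.
As $\tau\,\alpha(C)$ is indecomposable, the claim follows.
\end{proof}

For a perfect exact sequence, nodes behave like projective modules.

\begin{Lemma} \label{Lem:Node}
Let $\eta$ be perfect exact and let $V$ be a node which is not a direct summand of $X$.
Then every morphism $\varphi : X \to V$ factors through $f$.
\end{Lemma}
\begin{proof}
Let $\varepsilon : 0 \to V \xrightarrow{s} E \to C \to 0$ be almost split. As $E$ is projective, $s\varphi$ factors
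through $f$. So $\varphi$ extends to a morphism of sequences $\eta \to \varepsilon$. Its last component
$\chi : Z \to C$ satisfies $\varphi_\ast \eta = \chi^\ast \varepsilon$.

Since $E$ is projective, a section of $\chi$ would extend to a morphism $\varepsilon \to \eta$. The composite
$\varepsilon \to \eta \to \varepsilon$ would be the identity on $C$ and hence an automorphism, making $V$ a direct
summand of $X$. So $\chi$ has no section. Therefore $\varphi_\ast \eta = \chi^\ast \varepsilon = 0$, which is the claim.
\end{proof}

\begin{Theorem} \label{Thm:Perfect}
Let $\eta$ be a perfect exact sequence without split summands such that no direct summand of $X$ is a node.

Then there is a perfect exact sequence $0 \to \alpha(X) \to \alpha(Y) \oplus P' \to \alpha(Z) \to 0$ with
$P' \in \proj B$ which is isomorphic to $\alpha(\eta)$ as a sequence in $\stmod B$.
\end{Theorem}
\begin{proof}
Adding a projective module to its source, we represent $\alpha(g)$ by a surjection $g'$. We obtain an exact sequence
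\[
\eta' : \quad 0 \to X' \xrightarrow{f'} Y' \xrightarrow{g'} Z' \to 0
\]
in $\rmod B$ with $\delta_{\eta'} \circ \alpha \simeq \delta_\eta$. In $\stmod B$, both $f'$ and $\alpha(f)$ are weak
kernels of $g'$, so they factor through each other. In particular, $f'$ and $g'$ lie in the radical of $\stmod B$.
A split summand of $\eta'$ therefore consists of projective modules, and we may remove it.
We thus assume that $\eta'$ has no split summands. Then $Z' \simeq \alpha(Z)$ and $Y' \simeq \alpha(Y) \oplus P'$ with
$P' \in \proj B$.

\textit{We show that $X' \simeq \alpha(X)$.} Comparing the socles of the two defects by Lemma \ref{Lem:Socle}, we
get $\tau^{-1}X' \simeq \alpha(\tau^{-1}X)$. Since $\eta$ is perfect exact and $f$ lies in the radical, $X$ has no
projective direct summand. So Lemma \ref{Lem:Tau} applies to each indecomposable summand of $X$. As $X'$ has no
injective summand, we obtain $X' \simeq \tau\,\alpha(\tau^{-1}X) \simeq \alpha(X)$.

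\textit{We show that $\eta' \simeq \alpha(\eta)$ in $\stmod B$.} In this Krull--Schmidt category, each of $f'$ and
$\alpha(f)$ is the direct sum of a right minimal morphism to $Y'$ and a morphism of the form $W \to 0$.
The two right minimal parts factor through each other and are thus isomorphic over $Y'$.
Since $X' \simeq \alpha(X)$, the two objects $W$ are isomorphic by cancellation.

\textit{We show that $\eta'$ is perfect exact.} Let $Q \in \proj B$ be indecomposable. We have to factor every
morphism $X' \to Q$ through $f'$, and may assume that $Q$ is not injective. Then $Q \simeq \tau\,\alpha(C)$ for an
indecomposable non-projective $A$-module $C$. By Lemma \ref{Lem:Tau}, the module $\tau C$ is projective or a node.
In both cases, every morphism $X \to \tau C$ factors through $f$, by assumption or by Lemma \ref{Lem:Node}.
So \eqref{Eq:Defect} gives $\delta_{\eta'}(\alpha(C)) \simeq \delta_\eta(C) = 0$.
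Applying \eqref{Eq:Defect} to $\eta'$ completes the proof.
\end{proof}

\end{document}
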